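\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\operatorname{id}}

\title[Plurigenera and symplectomorphisms]{Exotic Ricci-flat K\"ahler forms\\ and\\ symplectic invariance of plurigenera for Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that symplectomorphic compact K\"ahler manifolds with vanishing real first Chern class have the same plurigenera. The symplectic form is essential: we construct two Ricci-flat projective fourfolds with different plurigenera, and a diffeomorphism between them that matches K\"ahler classes and homotopy classes of almost complex structures.
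\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves the invariance of plurigenera under symplectomorphisms of Calabi--Yau manifolds. All manifolds are connected. A \emph{Calabi--Yau manifold} is a compact K\"ahler manifold $X$ with $c_1(X)=0$ in $H^2(X,\RR)$, and $P_m(X)=\dim H^0(X,mK_X)$.

If a proper holomorphic submersion over a disk has K\"ahler total space, then its fibers are symplectomorphic, by Moser's theorem \cite{Mos}. The invariance of plurigenera in such families therefore suggests a stronger statement, in which no family appears.

\begin{question}\label{q:main}
Let $X$ and $Y$ be compact K\"ahler manifolds that are symplectomorphic for some K\"ahler forms. Is $P_m(X)=P_m(Y)$?
\end{question}

Invariance in smooth projective families is due to Siu \cite{Siu98,Siu02}; see also \cite{Pau}. Li--P\u aun--Wang--Zhou \cite{LPWZ} proved it when the total space is K\"ahler, and their paper is our starting point. Hu--Liu \cite{HL} and Li--Rao \cite{LR} then treated families with K\"ahler fibers, relying on announced results on abundance. All these arguments extend sections or birational maps along a holomorphic family, so they do not apply to Question~\ref{q:main}.

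Some cases of the question are known. The Kodaira dimension and the plurigenera of algebraic surfaces are diffeomorphism invariants, by Friedman--Qin \cite{FQ} and Friedman--Morgan \cite{FM}. Koll\'ar \cite{Kol} and Ruan \cite{Ruan99} showed that uniruledness is a symplectic invariant of projective manifolds. If both canonical bundles are nef and big and $m\geq2$, vanishing and Riemann--Roch express $P_m$ through Chern numbers. The analogous question for the Kodaira dimension of threefolds is studied by Wu \cite{Wu}.

The canonical bundle of a Calabi--Yau manifold is unitary flat. We denote its holonomy by
\[
\chi_X:\pi_1(X)\longrightarrow U(1).
\]
Then $P_m(X)=1$ if $\chi_X^m=1$, and $P_m(X)=0$ otherwise. Here is the main result.

\begin{theorem}[see Theorem~\ref{thm:general}]\label{thm:main}
Let $f:(X,\omega_X)\to(Y,\omega_Y)$ be a symplectomorphism of compact K\"ahler manifolds, with $X$ Calabi--Yau. Then $Y$ is Calabi--Yau and $\chi_X=\chi_Y\circ f_*$. Consequently
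\[
P_m(X)=P_m(Y)\qquad\text{for every }m\geq1,
\]
and $K_X$ is holomorphically trivial if and only if $K_Y$ is.
\end{theorem}

In complex dimension at most five, it follows that $X$ and $Y$ have the same Hodge numbers (Corollary~\ref{cor:hodge}).

The proof has three ingredients:
\begin{itemize}
\item Yau's theorem \cite{Yau}, Bochner's principle and the Cheeger--Gromoll theorem \cite{CG}. They provide a torus action whose orbits generate a finite-index subgroup of the center of $\pi_1$.
\item The hard Lefschetz theorem. By a classical argument, it shows that the flux of a symplectic circle action is determined by the homology class of an orbit; compare \cite{LMP}.
\item Seidel's theorem \cite{Sei97} that Hamiltonian loops have Maslov index zero when $c_1$ vanishes on spheres.
\end{itemize}

They are used as follows. Regard $X$ and $Y$ as two complex structures on one symplectic manifold. Their canonical bundles are then two flat structures on one line bundle, and the difference is a class in $H^1(X,\RR)$. To evaluate this class on a loop, we represent a multiple of its homology class by an orbit of a holomorphic circle action, once for each complex structure. The two actions need not commute, but their quotient is a Hamiltonian loop. Its Maslov index is the period that we want to compute.

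Our second result shows that Theorem~\ref{thm:main} does not follow from the topological data of a symplectic form. Call two symplectic manifolds $(M,\omega)$ and $(M',\omega')$ \emph{formally equivalent} if there is a diffeomorphism $\Psi:M\to M'$ such that $\Psi^*\omega'$ is cohomologous to $\omega$ and homotopic to it through nondegenerate $2$-forms.

\begin{theorem}\label{thm:exotic}
There are projective fourfolds $X$ and $X'$ with formally equivalent Ricci-flat K\"ahler forms such that
\[
P_m(X)=1\quad\text{for all }m,\qquad
P_m(X')=\begin{cases}1&\text{if }3\mid m,\\ 0&\text{otherwise.}\end{cases}
\]
They are not symplectomorphic for any choice of K\"ahler forms. Moreover:
\begin{enumerate}
\item For every $k\geq1$, there are $k+1$ Ricci-flat projective manifolds of dimension $4k$ that are formally equivalent and pairwise non-symplectomorphic.
\item For $n\geq4$ and $0\leq\kappa\leq n-4$, there are two formally equivalent, non-symplectomorphic projective $n$-folds of Kodaira dimension $\kappa$, whose plurigenera $P_m$ differ whenever $3\nmid m$.
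\end{enumerate}
\end{theorem}

Four is the least dimension in which formally equivalent Calabi--Yau manifolds can have different plurigenera (Proposition~\ref{prop:low}). The construction uses the isometry $-\id$ of the K3 lattice. By Donaldson \cite{Don}, it is not induced by a diffeomorphism of the K3 surface, but a theorem of Kreck \cite{Kre} lets us realize it on a mapping torus. The idea of obtaining exotic symplectic forms by raising the dimension of $h$-cobordant surfaces is due to Ruan \cite{Ruan94}.

These results fall short of a symplectic version of the theorem of \cite{LPWZ}. We answer Question~\ref{q:main} only when the canonical class is numerically trivial, and we treat symplectomorphisms rather than deformations of symplectic forms.

Section~\ref{sec:low} determines what cohomology alone says about $\chi_X$. Section~\ref{sec:loops} compares symplectic circle actions, and Section~\ref{sec:torus} collects the consequences of Ricci-flatness. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:diffeo} constructs the diffeomorphism needed for Theorem~\ref{thm:exotic}, which is proved in Section~\ref{sec:exotic}.

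\section{The canonical character: dimension at most three}\label{sec:low}

\subsection{Flat line bundles.}
Let $X$ be a compact K\"ahler manifold of dimension $n$. For a character $\rho:\pi_1(X)\to U(1)$, let $L_\rho$ be the flat line bundle with holonomy $\rho$. We write $H^k(X,\rho)$ for the cohomology of its sheaf of parallel sections, and
\[
h^{p,q}(\rho)=\dim H^q(X,\Omega_X^p\otimes L_\rho).
\]
The Hodge decomposition and the Hodge--Riemann relations hold with these coefficients, and $h^{p,q}(\rho)=h^{q,p}(\bar\rho)$.

A holomorphic section of $L_\rho$ has constant norm by the maximum principle, and is therefore parallel. Thus $H^0(X,L_\rho)\neq0$ exactly when $\rho=1$, and the holomorphic bundle $L_\rho$ determines $\rho$.

If $X$ is Calabi--Yau, a Ricci-flat K\"ahler metric \cite{Yau} gives $K_X\simeq L_{\chi_X}$ for a unique character $\chi_X$. This proves the description of $P_m(X)$ in the introduction. Serre duality also gives
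\begin{equation}\label{eq:top}
h^{0,n}(\rho)\neq0\quad\Longleftrightarrow\quad\rho=\chi_X.
\end{equation}

\subsection{Low dimensions.}

\begin{lemma}\label{lem:signature}
Let $f:X\to Y$ be a homotopy equivalence of compact K\"ahler manifolds with $f^*[\omega_Y]=[\omega_X]$, and identify the fundamental groups by $f_*$. For every unitary character $\rho$, the numbers
\[
h^{0,1}(\rho)\qquad\text{and}\qquad h^{0,2}(\rho)+h^{0,2}(\bar\rho)
\]
are the same for $X$ and $Y$.
\end{lemma}

\begin{proof}
The map $f$ preserves orientations, since it preserves the top power of the K\"ahler class. On $H^1(X,\rho)$, the Hermitian form $i\int_X\alpha\wedge\bar\beta\wedge\omega_X^{n-1}$ has negative index $h^{0,1}(\rho)$. For $n\geq2$, the Hermitian form $\int_X\alpha\wedge\bar\beta\wedge\omega_X^{n-2}$ on $H^2(X,\rho)$ has positive index
\[
h^{2,0}(\rho)+h^{0,2}(\rho)+\dim H^0(X,\rho).
\]
Both forms are preserved by $f^*$.
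\end{proof}

\begin{proposition}\label{prop:low}
In Lemma~\ref{lem:signature}, suppose that $X$ and $Y$ are Calabi--Yau of dimension $n\leq3$. Then $\chi_Y$ equals $\chi_X$ or $\bar\chi_X$. In particular, $X$ and $Y$ have the same plurigenera.
\end{proposition}

\begin{proof}
By \eqref{eq:top}, it suffices to show that $h^{0,n}(\rho)+h^{0,n}(\bar\rho)$ is the same for $X$ and $Y$, for all $\rho$. For $n\leq2$ this is Lemma~\ref{lem:signature}. For $n=3$, the Euler characteristic of $L_\rho$ is $c_1c_2/24=0$. Hence
\[
h^{0,3}(\rho)=h^{0,0}(\rho)-h^{0,1}(\rho)+h^{0,2}(\rho).
\]
Add the same identity for $\bar\rho$ and apply the lemma.
\end{proof}

\subsection{The difficulty in higher dimension.}
The integral class $c_1(K_X)$ records only the restriction of $\chi_X$ to the torsion subgroup of $H_1(X,\ZZ)$. It determines $\chi_X$ when $b_1(X)=0$, but not otherwise. The signature of $H^2$ does not distinguish $H^{2,0}$ from $H^{0,2}$, so it determines the contribution of a K3 factor only up to conjugation. In dimension four, this ambiguity can change the order of $\chi_X$, as Section~\ref{sec:exotic} shows. To remove it we must use the symplectic form itself.

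\section{Hamiltonian loops and circle actions}\label{sec:loops}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ such that $c_1$ vanishes on $\pi_2(M)$. Let $\Fr(M)$ be its principal $Sp(2n,\RR)$-bundle of symplectic frames, and put
\[
\Pi(M)=\pi_1(\Fr(M)).
\]
We identify $\pi_1(Sp(2n,\RR))=\pi_1(U(n))$ with $\ZZ$ by the determinant. The boundary map $\pi_2(M)\to\ZZ$ is evaluation of $c_1$, up to sign. We therefore have an exact sequence
\begin{equation}\label{eq:extension}
0\longrightarrow\ZZ\longrightarrow\Pi(M)\longrightarrow\pi_1(M)\longrightarrow1.
\end{equation}
If $J$ is compatible with $\omega$, the unitary frame bundle is a deformation retract both of $\Fr(M)$ and of the complex frame bundle of $(TM,J)$. Any of the three bundles can be used to compute $\Pi(M)$.

A loop $h=(h_t)_{t\in\RR/\ZZ}$ of symplectomorphisms with $h_0=\id$ acts on $\Fr(M)$ by its differentials. The orbit of a frame defines a central element $[h]\in\Pi(M)$, and $h\mapsto[h]$ is a homomorphism for pointwise composition. If the orbits of $h$ in $M$ are contractible, then $[h]$ lies in $\ZZ$. This integer is the \emph{Maslov index} of $h$.

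\begin{theorem}[Seidel \cite{Sei97}]\label{thm:seidel}
Let $(M,\omega)$ be closed, with $c_1|_{\pi_2(M)}=0$. Every Hamiltonian loop with contractible orbits has Maslov index zero.
\end{theorem}

\begin{remark}
Seidel attaches to such a loop an invertible element of quantum cohomology. Its degree is twice the Maslov index, up to sign. Under our hypothesis the Novikov ring is concentrated in degree zero, so homogeneous elements of nonzero degree are nilpotent. This gives the theorem.
\end{remark}

\begin{proposition}\label{prop:circles}
Let $(M,\omega)$ be a compact K\"ahler manifold with $c_1|_{\pi_2(M)}=0$. Let $a$ and $b$ be smooth circle actions preserving $\omega$, whose orbits define the same element $\gamma\in\pi_1(M)$. Then $[a]=[b]$ in $\Pi(M)$.
\end{proposition}

The actions need not be holomorphic or effective, and need not commute.

\begin{proof}
Let $\xi$ and $\eta$ generate $a$ and $b$.

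\medskip
\noindent\textbf{Step 1: the field $\xi-\eta$ is Hamiltonian.}
Let $\beta$ be a closed real $1$-form. Contracting the identity $\beta\wedge\omega^n=0$ with $\xi$ gives
\[
n\,\beta\wedge\iota_\xi\omega\wedge\omega^{n-1}=\beta(\xi)\,\omega^n.
\]
Since $a_t$ preserves $\omega^n$, we obtain
\[
n\int_M\beta\wedge\iota_\xi\omega\wedge\omega^{n-1}
=\int_M\Bigl(\int_0^1\beta(\xi)\circ a_t\,dt\Bigr)\omega^n
=\Bigl(\int_\gamma\beta\Bigr)\int_M\omega^n.
\]
The same formula holds for $\eta$. By Poincar\'e duality,
\[
[\iota_{\xi-\eta}\omega]\cup[\omega]^{n-1}=0.
\]
The hard Lefschetz theorem now gives a smooth function $H$ with $\iota_{\xi-\eta}\omega=dH$.

\medskip
\noindent\textbf{Step 2: apply Seidel's theorem.}
Put $h_t=b_t^{-1}\circ a_t$. This loop is generated by the time-dependent vector field
\[
v_t=(b_t^{-1})_*(\xi-\eta),\qquad \iota_{v_t}\omega=d(H\circ b_t).
\]
Thus $h$ is Hamiltonian. Its orbits represent $\gamma^{-1}\gamma=1$, so Theorem~\ref{thm:seidel} shows that $[h]=[b]^{-1}[a]$ is trivial.
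\end{proof}

\section{Translations of a Ricci-flat manifold}\label{sec:torus}

Let $X$ be a Calabi--Yau manifold with a Ricci-flat K\"ahler metric, and put $\Gamma=\pi_1(X)$. Let $T$ be the identity component of the isometry group. The next lemma is standard; we include the proof.

\begin{lemma}\label{lem:torus}
The group $T$ is a compact torus, generated by parallel vector fields and acting holomorphically. The image of the orbit map $\pi_1(T)\to\Gamma$ has finite index in the center of $\Gamma$, and it spans $H_1(X,\RR)$.
\end{lemma}

\begin{proof}
By Bochner's theorems \cite{Bes}, Killing fields and harmonic $1$-forms on $X$ are parallel. Parallel fields commute and preserve the complex structure, and $T$ is compact. This proves the first assertion. The pairing between parallel fields and parallel $1$-forms is perfect, so the orbit map induces an isomorphism
\begin{equation}\label{eq:orbits}
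\pi_1(T)\otimes\RR\simeq H_1(X,\RR).
\end{equation}

Orbit classes are central. Conversely, let $z\in\Gamma$ be central. By \eqref{eq:orbits}, there are $k\geq1$ and an orbit class $\lambda$ such that $u=z^k\lambda^{-1}$ has finite order in $H_1(X,\ZZ)$. By \cite{CG}, the group $\Gamma$ contains a finitely generated free abelian subgroup $\Lambda$ of finite index $d$. The transfer homomorphism $\Gamma\to\Lambda$ kills $u$, because $\Lambda$ is torsion-free and abelian. It also sends the central element $u$ to $u^d$. Hence $u^d=1$ and $z^{kd}=\lambda^d$. The center of $\Gamma$ is finitely generated, so the orbit classes have finite index in it.
\end{proof}

Let $\theta$ be the Levi-Civita connection form on the unitary frame bundle of $X$. The real form $\frac1{2\pi i}\operatorname{tr}\theta$ is closed, since the Ricci form vanishes. Integration gives a homomorphism
\[
\tau_X:\Pi(X)\longrightarrow\RR.
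\]
It is a real-valued version of a grading in the sense of \cite{Sei00}.

\begin{lemma}\label{lem:tau}
The homomorphism $\tau_X$ has the following properties.
\begin{enumerate}
\item Its restriction to the subgroup $\ZZ$ in \eqref{eq:extension} is the inclusion $\ZZ\subset\RR$.
\item If $\widehat\gamma\in\Pi(X)$ lifts $\gamma\in\Gamma$, then $\chi_X(\gamma)=\exp(2\pi i\,\tau_X(\widehat\gamma))$.
\item For every homomorphism $a:\RR/\ZZ\to T$, we have $\tau_X([a])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a fiber $U(n)$, the form $\operatorname{tr}\theta$ is $d\log\det$. This gives (1).

For (2), represent $\widehat\gamma$ by a loop $e(t)$ of unitary frames, and let $s(t)\in K_X$ be dual to $e_1(t)\wedge\dots\wedge e_n(t)$. Then $\nabla_ts=-\operatorname{tr}\theta(\dot e)\,s$. The section
\[
\exp\Bigl(\int_0^t\operatorname{tr}\theta(\dot e)\Bigr)s(t)
\]
is parallel, and its value at $t=1$ gives the holonomy.

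For (3), let $\xi$ generate $a$. For a tangent vector $v$, the field $v(t)=da_t(v)$ along an orbit satisfies $\nabla_tv(t)=\nabla_{v(t)}\xi=0$. The orbit of a frame is therefore horizontal, and $\theta$ vanishes along it.
\end{proof}

\section{Symplectic invariance of plurigenera}\label{sec:proof}

We allow auxiliary factors, which will be used for the examples of positive Kodaira dimension. A symplectomorphism preserves $c_1$, so Theorem~\ref{thm:main} is the case where $V_0$ and $V_1$ are points.

\begin{theorem}\label{thm:general}
For $j=0,1$, let $X_j$ be a Calabi--Yau manifold and $V_j$ a compact K\"ahler manifold with $\pi_2(V_j)=0$. Let $\omega_j$ be any K\"ahler form on $M_j=X_j\times V_j$. Suppose that $f:(M_0,\omega_0)\to(M_1,\omega_1)$ is a symplectomorphism with $f_*\pi_1(X_0)=\pi_1(X_1)$. Then
\[
\chi_{X_0}=\chi_{X_1}\circ f_*\qquad\text{on }\pi_1(X_0).
\]
\end{theorem}

\begin{proof}
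Choose a Ricci-flat K\"ahler metric on each $X_j$. Let $T_j$ and $\tau_j$ be the torus and the homomorphism of Section~\ref{sec:torus}. We show that $f$ identifies $\tau_0$ with $\tau_1$.

\medskip
\noindent\textbf{Step 1: make the torus actions symplectic.}
The torus $T_j$ acts holomorphically on $M_j$ through the first factor. The average of $\omega_j$ over $T_j$ is a K\"ahler form in the same class. The segment between the two forms consists of cohomologous K\"ahler forms, so they are isotopic by \cite{Mos}. After changing $f$ by an isotopy, we may assume that $\omega_j$ is $T_j$-invariant for $j=0,1$.

\medskip
\noindent\textbf{Step 2: compare the frame bundles.}
The class $c_1(M_j)$ vanishes on $\pi_2(M_j)=\pi_2(X_j)$. Fix a point of $V_j$ and a complex frame there. Appending this frame to the complex frames of $X_j$ defines a homomorphism $\Pi(X_j)\to\Pi(M_j)$. It is the identity on $\ZZ$ and covers the inclusion of fundamental groups. By \eqref{eq:extension}, it identifies $\Pi(X_j)$ with the preimage of $\pi_1(X_j)$ in $\Pi(M_j)$. Under this identification, a circle in $T_j$ defines the same element whether it acts on $X_j$ or on $M_j$.

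The differential of $f$ identifies $\Fr(M_0)$ with $\Fr(M_1)$. By the hypothesis on $f_*$, it induces an isomorphism
\[
F:\Pi(X_0)\longrightarrow\Pi(X_1)
\]
that covers $f_*$ and is the identity on $\ZZ$. By Lemma~\ref{lem:tau}(1), the difference $\tau_1\circ F-\tau_0$ descends to a homomorphism
\[
\delta:\pi_1(X_0)\longrightarrow\RR.
\]

\medskip
\noindent\textbf{Step 3: prove that $\delta=0$.}
Let $O_j\subset\pi_1(X_j)$ be the image of $\pi_1(T_j)$. By Lemma~\ref{lem:torus}, both $O_0$ and $f_*^{-1}(O_1)$ have finite index in the center of $\pi_1(X_0)$. Their intersection $O$ therefore spans $H_1(X_0,\RR)$.

Let $\gamma\in O$. Every loop in a torus is homotopic to a homomorphism from the circle. Hence there are homomorphisms $a:\RR/\ZZ\to T_0$ and $b:\RR/\ZZ\to T_1$ with orbit classes $\gamma$ and $f_*\gamma$. The actions $a$ and $f^{-1}bf$ on $M_0$ preserve $\omega_0$ and have the same orbit class. Proposition~\ref{prop:circles} gives $F([a])=[b]$. By Lemma~\ref{lem:tau}(3),
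\[
\delta(\gamma)=\tau_1([b])-\tau_0([a])=0.
\]
Since $O$ spans $H_1(X_0,\RR)$, we conclude that $\delta=0$. Lemma~\ref{lem:tau}(2) now gives the equality of the characters.
\end{proof}

\begin{corollary}\label{cor:hodge}
Symplectomorphic Calabi--Yau manifolds of dimension $n$ have the same $h^{0,n}$ and $h^{0,n-1}$. If $n\leq5$, all their Hodge numbers agree.
\end{corollary}

\begin{proof}
Serre duality gives $h^{0,n}=h^{0,0}(\chi_X)$ and $h^{0,n-1}=h^{0,1}(\chi_X)$. The first assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:signature}.

Suppose that $n\leq5$. By duality it suffices to treat $p+q\leq n$. Lemma~\ref{lem:signature} determines $h^{0,1}$ and $h^{0,2}$. The only number $h^{0,q}$ still missing is $h^{0,3}$ when $n=5$, and it is determined by the Chern number $\sum_q(-1)^qh^{0,q}$. The Betti numbers then give all $h^{p,q}$ with $p+q\leq3$.

For $n\geq4$, the form $\int_X\alpha\wedge\beta\wedge\omega_X^{n-4}$ on real primitive cohomology of degree four has negative index $2(h^{3,1}-h^{2,0})$. This gives $h^{3,1}$, and $b_4$ gives $h^{2,2}$. Finally, for $n=5$, the Chern number $\sum_q(-1)^qh^{1,q}$ gives $h^{1,4}$, and $b_5$ gives $h^{2,3}$.
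\end{proof}

\section{A diffeomorphism of a K3 mapping torus}\label{sec:diffeo}

An $h$-cobordism between closed oriented simply connected four-manifolds induces an isometry of their intersection forms. Wall \cite{Wall64} proved that every isometry arises in this way. We also need uniqueness.

\begin{theorem}[Kreck \cite{Kre}]\label{thm:kreck}
Let $S_0$ and $S_1$ be closed oriented simply connected smooth four-manifolds. Taking the induced isometry is a bijection from smooth $h$-cobordisms between $S_0$ and $S_1$, up to diffeomorphism relative to the boundary, onto the isometries between their intersection forms.
\end{theorem}

Let $S$ be a K3 surface with complex structure $I$, and let $g$ be an automorphism preserving a K\"ahler form $\omega_S$. Consider the mapping torus
\[
N=(S\times\RR)/\bigl((s,x)\sim(gs,x+1)\bigr).
\]
We have $\pi_1(N)=\ZZ$. Since $H^1(S,\RR)=0$, restriction to a fiber identifies $H^2(N,\RR)$ with $H^2(S,\RR)^g$.

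\begin{lemma}\label{lem:phi}
There is an orientation-preserving diffeomorphism $\phi:N\to N$ that acts as the identity on $\pi_1(N)$ and as $-\id$ on $H^2(N,\RR)$.
\end{lemma}

\begin{proof}
Let $W$ be an $h$-cobordism from $S$ to $S$ inducing $-\id$, with boundary inclusions $i_0,i_1:S\to W$. The same manifold with the boundary inclusions $i_0g$ and $i_1g$ also induces $-\id$, because $-\id$ commutes with $g_*$. Theorem~\ref{thm:kreck} gives a diffeomorphism $G:W\to W$ with
\[
G\circ i_0=i_0\circ g,\qquad G\circ i_1=i_1\circ g.
\]

The mapping torus $W_G$ is an oriented six-dimensional cobordism between two copies of $N$. Its boundary inclusions $j_0,j_1:N\to W_G$ are maps of bundles over the circle and homotopy equivalences on fibers. Thus $W_G$ is an $h$-cobordism. The Whitehead group of $\ZZ$ vanishes, so $W_G$ is a product by the $s$-cobordism theorem \cite{Ker}. We obtain an orientation-preserving diffeomorphism $\phi$ of $N$ such that $j_1\circ\phi$ is homotopic to $j_0$.

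Both inclusions commute with the projections to the circle, so $\phi$ acts trivially on $\pi_1(N)$. On $H^2(N,\RR)$ we have $\phi^*=j_0^*(j_1^*)^{-1}$. After restriction to a fiber this is $i_0^*(i_1^*)^{-1}=-\id$.
\end{proof}

Put $Z=N\times\RR/\ZZ$. With the coordinate $z=x+iy$, this is the quotient of $S\times\CC$ by the group $\ZZ^2$ generated by
\[
(s,z)\longmapsto(gs,z+1),\qquad(s,z)\longmapsto(s,z+i).
\]
The map $g$ is holomorphic for both $I$ and $-I$. Hence $Z$ carries two K\"ahler structures,
\[
J=I\oplus i,\quad\omega_Z=\omega_S+dx\wedge dy,
\qquad\text{and}\qquad
J'=(-I)\oplus i,\quad\omega_Z'=-\omega_S+dx\wedge dy.
\]
They induce the same orientation, since $S$ has even complex dimension.

\begin{proposition}\label{prop:Phi}
The diffeomorphism $\Phi=\phi\times\id$ of $Z$ acts trivially on $\pi_1(Z)$ and satisfies $\Phi^*[\omega_Z']=[\omega_Z]$. The almost complex structures $\Phi^*J'$ and $J$ are homotopic.
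\end{proposition}

\begin{proof}
By Lemma~\ref{lem:phi}, the map $\Phi$ acts trivially on $\pi_1(Z)$, fixes $[dx]$ and $[dy]$, and changes the sign of $[\omega_S]$. This proves the first sentence.

Almost complex structures inducing the orientation of $Z$ are sections of a bundle whose fiber is homotopy equivalent to $SO(6)/U(3)=\CC P^3$. In degrees at most six, the only nonzero homotopy group of this fiber is $\pi_2=\ZZ$. The only obstruction to a homotopy between two sections is therefore their difference class $d\in H^2(Z,\ZZ)$. Their first Chern classes differ by $\pm2d$; see \cite{Wall66}.

Both $J$ and $J'$ have unitary flat canonical bundle, because $g$ multiplies a holomorphic $2$-form on $S$ by a constant of modulus one. Thus the real first Chern classes of $J$ and $\Phi^*J'$ vanish, and $d$ is torsion. Since $H_1(Z,\ZZ)=\ZZ^2$, the group $H^2(Z,\ZZ)$ is torsion-free. Hence $d=0$.
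\end{proof}

\section{Exotic Ricci-flat K\"ahler forms}\label{sec:exotic}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
We build $X$ and $X'$ as the same flat bundle of elliptic curves over $(Z,J)$ and $(Z,J')$.

\medskip
\noindent\textbf{Step 1: the two fourfolds.}
Put $\zeta=e^{2\pi i/3}$. Let $S$ be the smooth quartic
\[
x_0^3x_1+x_1^4+x_2^4+x_3^4=0
\]
in $\CC P^3$, and let $g$ multiply $x_0$ by $\zeta$. The residue description of a nonzero holomorphic $2$-form $\sigma$ gives $g^*\sigma=\zeta\sigma$. Let $\omega_S$ be the Ricci-flat form in the hyperplane class. It is $g$-invariant by uniqueness.

Let $E=\CC/(\ZZ+\zeta\ZZ)$, with coordinate $w$ and a flat K\"ahler form $\omega_E$. Define $M$ as the quotient of $S\times\CC\times E$ by the free action of $\ZZ^2$ generated by
\begin{equation}\label{eq:action}
(s,z,w)\longmapsto(gs,z+1,\zeta^{-1}w),\qquad
(s,z,w)\longmapsto(s,z+i,w).
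\end{equation}
Let $X$ and $X'$ be $M$ with the complex structures induced by $I$ and $-I$ on the first factor, and the standard structures on the others. They carry the Ricci-flat K\"ahler forms
\[
\omega=\omega_Z+\omega_E,\qquad\omega'=\omega_Z'+\omega_E.
\]
Each is a free quotient by $\ZZ/3$ of the product
\[
\widehat M=S\times\CC/(3\ZZ+i\ZZ)\times E,
\]
which is projective for either complex structure. Thus $X$ and $X'$ are projective.

\medskip
\noindent\textbf{Step 2: their plurigenera.}
The holomorphic volume form on $\widehat M$ is $\sigma\wedge dz\wedge dw$ for the first structure and $\bar\sigma\wedge dz\wedge dw$ for the second. The first generator in \eqref{eq:action} multiplies these forms by
\[
\zeta\cdot\zeta^{-1}=1\qquad\text{and}\qquad\zeta^{-1}\cdot\zeta^{-1}=\zeta,
\]
respectively. Hence $\chi_X$ is trivial, while $\chi_{X'}$ is a nontrivial character of the deck group $\ZZ/3$. This gives the stated plurigenera. By Theorem~\ref{thm:main}, no K\"ahler forms make $X$ and $X'$ symplectomorphic.

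\medskip
\noindent\textbf{Step 3: the formal equivalence.}
Let $\widetilde\Phi$ be a lift to $S\times\CC$ of the diffeomorphism in Proposition~\ref{prop:Phi}. It commutes with the deck group $\ZZ^2$, since $\Phi$ acts trivially on this group. Therefore $\widetilde\Phi\times\id_E$ descends to a diffeomorphism $\Psi$ of $M$. It covers $\Phi$ and preserves $\omega_E$, so $\Psi^*[\omega']=[\omega]$.

The product structure upstairs splits $TM$ as the pullback of $TZ$ plus the tangent bundle along $E$. The differential of $\Psi$ preserves this splitting and is complex linear on the second summand. A homotopy from $\Phi^*J'$ to $J$ on the first summand thus joins the pullback of the complex structure of $X'$ to that of $X$. Nondegenerate $2$-forms are homotopic when their compatible almost complex structures are. Hence $(X,\omega)$ and $(X',\omega')$ are formally equivalent.

\medskip
\noindent\textbf{Step 4: proof of (1).}
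For $0\leq j\leq k$, put $Y_j=X^{k-j}\times(X')^j$, with the product form. These manifolds are formally equivalent by Step 3. By Theorem~\ref{thm:main}, the integer
\[
r(Y_j)=\min\{p:H^p(Y_j,\chi_{Y_j})\neq0\}
\]
is preserved by symplectomorphisms.

We have $r(X)=0$ and $H^0(X',\chi_{X'})=0$. The classes of $dw$ and $d\bar w$ show that both nontrivial characters of $\ZZ/3$ occur in $H^1(\widehat M,\CC)$. Thus $r(X')=1$. The K\"unneth formula gives $r(Y_j)=j$, so the $Y_j$ are pairwise non-symplectomorphic.

\medskip
\noindent\textbf{Step 5: proof of (2).}
Let $A$ be an abelian variety of dimension $n-4-\kappa$, and let $V$ be a product of $\kappa$ curves of genus two. With product K\"ahler forms,
\[
X\times A\times V\qquad\text{and}\qquad X'\times A\times V
\]
are formally equivalent and have Kodaira dimension $\kappa$. For $3\nmid m$, their $m$th plurigenera are $P_m(V)>0$ and $0$.

Suppose that they are symplectomorphic. The fundamental group of a genus two curve has no nontrivial normal virtually abelian subgroup. Hence $\pi_1(X\times A)$ is the largest normal virtually abelian subgroup of $\pi_1(X\times A\times V)$, and likewise for $X'$. The symplectomorphism must match these subgroups. Since $\pi_2(V)=0$, Theorem~\ref{thm:general} identifies $\chi_{X\times A}$ with $\chi_{X'\times A}$. This is impossible, because the first character is trivial and the second has order three.
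\end{proof}

\begin{remark}
By Moser's theorem, $\omega$ and $\Psi^*\omega'$ cannot be joined by a path of cohomologous symplectic forms. We do not know whether they can be joined by a path along which the class varies. The circle actions used in Section~\ref{sec:proof} need not survive along such a path.
\end{remark}

\end{document}
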